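# Large quantum spins from the classical regime down to zero temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biskup, Chayes and Starr showed that a chessboard proof of a phase transition in a classical spin model carries over to the reflection-positive quantum model of spin $S$ when $\beta\ll\sqrt S$. For polynomial interactions we extend this to $\beta\le cS$, and we show that the order $S$ is optimal. For a class of quadratic Hamiltonians we prove a spin-wave criterion that covers all lower temperatures as well. As a consequence, the quantum orbital-compass model on $\mathbb Z^2$ and the quantum 120-degree model on $\mathbb Z^3$ break their symmetry for all $S\ge S_0$ and all $\beta\in[\beta_0,\infty]$, with $S_0$ independent of $\beta$.

## 1. Introduction

A quantum spin of large magnitude $S$ should behave like a unit vector. For free energies this is the content of the Berezin–Lieb inequalities [Be, Li]. Biskup, Chayes and Starr [BCS] obtained a counterpart for phase diagrams. Suppose that chessboard estimates prove a transition in the classical model and that the quantum model is reflection positive. Then the quantum model has the corresponding transition as long as $\beta\ll\sqrt S$. Here the Hamiltonian is normalized so that its energy per site stays bounded as $S\to\infty$.

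For a given $S$ this leaves only a bounded window of inverse temperatures. To our knowledge the restriction has not been relaxed since; it is the form used in [BK] and recorded in the review [NB]. There are rigorous results at lower temperatures, but they answer different questions. The exponential localization of Fröhlich and Lieb [FL] applies when bad configurations cost classical energy. Conlon and Solovej [CS] and Correggi and Giuliani [CG] derived the spin-wave free energy of the large-spin Heisenberg ferromagnet. Deleporte [D1] proved that zero-point fluctuations select among degenerate classical minima, for a fixed number of spins.

We remove the restriction in two stages.

1. For $\beta\le cS$, the quantum weight of a bad block is controlled by its classical weight (Theorem 3.3). This fails when $\beta/S\to\infty$ (Proposition 3.4).
2. For quadratic Hamiltonians, the quantum weight is controlled at *every* low temperature by a difference of spin-wave free energies (Theorem 3.5).

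The first stage rests on a two-sided estimate of $\langle\Omega|e^{-\beta H}|\Omega\rangle$. Its correction of order $\beta^2/S$, which limits the method of [BCS], is proportional to $\|\nabla H^\infty(\Omega)\|^2$, and this is typically of order $1/\beta$ per site. For the second stage we measure all spins with low resolution. The measurement costs little energy and little entropy, and it leaves a state that is well described by bosons.

We apply the second stage to the Hamiltonians

$$
H=-S^{-2}\sum_{r\in\mathbb Z^d}\sum_{\alpha=1}^d(\mathbf v_\alpha\cdot\mathbf S_r)(\mathbf v_\alpha\cdot\mathbf S_{r+e_\alpha}),\tag{1.1}
$$

where $\mathbf v_\alpha$ is the unit vector in the $xz$-plane at angle $\varphi_\alpha=(\alpha-1)\pi/d$. For $d=2$ this is the orbital-compass model and for $d=3$ the 120-degree model. Both have a continuum of classical ground states. We prove that both order at all sufficiently low temperatures, including zero, once $S$ exceeds a fixed number (Theorem 5.1).

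Our results have limits. We still need reflection positivity of the quantum model and large $S$. We treat polynomial interactions, which include all five models of [BCS], whereas their general theorem allows Lipschitz symbols. For non-quadratic Hamiltonians we go beyond $\beta=cS$ only when the classical weight of bad blocks decays rapidly in $\beta$.

Section 2 collects background. The results are stated in Section 3 and proved in Section 4. Section 5 treats the models (1.1), and the Appendix contains two technical proofs.

## 2. Preliminaries

### 2.1. Coherent states

Let $\Lambda$ be a set of $N$ sites, each carrying a spin $\mathbf S_r$ with $[S^x,S^y]=iS^z$, and put $\mathbf s_r=\mathbf S_r/S$. For a unit vector $w$, the operator $n^w=S-w\cdot\mathbf S$ has eigenvalues $0,1,\dots,2S$. The coherent state $|w\rangle$ spans its kernel, and

$$
\text{in the state }|\Omega\rangle,\quad n^w\text{ has law }\operatorname{Bin}\big(2S,\tfrac14|w-\Omega|^2\big).\tag{2.1}
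$$

For $\Omega\in(\mathbb S^2)^\Lambda$, let $|\Omega\rangle$ be the product state and $d\Omega$ the uniform probability measure. Define

$$
T(f)=(2S+1)^N\int f(\Omega)\,|\Omega\rangle\langle\Omega|\,d\Omega,\qquad \hat Q_{\mathcal A}=T(1_{\mathcal A}).
$$

Then $T(1)=1$, so each state $\sigma$ defines a probability measure $\mathcal A\mapsto\sigma(\hat Q_{\mathcal A})$, its *Husimi measure*.

If $P$ is a fixed polynomial in the operators $s_r^a$, let $P^\infty$ be the function obtained by substituting $\Omega_r^a$ for $s_r^a$. We use the standard fact [Li, Du] that

$$
\|P-T(P^\infty)\|=O(1/S).\tag{2.2}
$$

By polynomial approximation, (2.2) gives $\|e^{-P}-T(e^{-P^\infty})\|\to0$ for self-adjoint $P$.

A *polynomial Hamiltonian* has the form

$$
H=\tfrac12\sum_j(c_jP_j+\bar c_jP_j^*),
$$

where each $P_j$ is a product of at most $p_0$ operators $s_r^a$, and for every site the sum of $|c_j|$ over the terms containing it is at most $J_0$. Write $\nabla H^\infty$ for the gradient on $(\mathbb S^2)^\Lambda$ and $\|\cdot\|$ for its $\ell^2$-norm. The components of the gradient and the operator norm of the Hessian are bounded in terms of $p_0$ and $J_0$.

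Let $Z(\beta)=\operatorname{Tr}e^{-\beta H}$, let $\langle\cdot\rangle_\beta$ be the Gibbs state, and let $\mathbb P_\beta$ be the classical Gibbs measure of $H^\infty$. Constants $c,C$ never depend on $N$, $S$ or $\beta$.

### 2.2. Chessboard estimates

Let $d\ge2$ and let $H$ be translation invariant and of finite range on the torus $\mathbb T_L$. Take $L$ to be an even multiple of $B$, and tile the torus by the translates $\Lambda_B+B\mathbf t$ of a cube of side $B$.

A *block event* $\mathcal A$ depends only on the spins in $\Lambda_B$. Write $\mathcal A_{\mathbf t}$ for its translate to block $\mathbf t$, and $\theta_{\mathbf t}\mathcal A$ for its image there under successive reflections. The classical and quantum weights of a block event $\mathcal B$ are

$$
\mathfrak p_{L,\beta}(\mathcal B)=\mathbb P_\beta\Big(\bigcap_{\mathbf t}\mathcal B_{\mathbf t}\Big)^{B^d/N},\qquad
\mathfrak q_{L,\beta}(\mathcal B)=\Big\langle\prod_{\mathbf t}\hat Q_{\mathcal B_{\mathbf t}}\Big\rangle_\beta^{B^d/N}.
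$$

We say that we are in the *chessboard setting* if the following hold.

- The Gibbs state is reflection positive for planes between sites.
- Disjoint good block events $\mathcal G_1,\dots,\mathcal G_n$ are given. The bad event $\mathcal B=(\bigcup_i\mathcal G_i)^c$ is invariant under the reflections of the block and under $\Omega^y\mapsto-\Omega^y$.
- For some $1\le\ell<B$, whenever $\mathbf t,\mathbf t'$ are neighbors and $i\ne j$, the event $\theta_{\mathbf t}\mathcal G_i\cap\theta_{\mathbf t'}\mathcal G_j$ forces the block at $B\mathbf t+\ell(\mathbf t'-\mathbf t)$ to be bad.

We use the Peierls argument of [BCS] in the following form.

**Proposition 2.1** ([BCS], Lemma 4.4, proof of Theorem 3.7, and Proposition 3.9). *For each $\epsilon>0$ there is $\delta=\delta(\epsilon,d)>0$ such that, in the chessboard setting, $\mathfrak q_{L,\beta}(\mathcal B)<\delta$ implies*

$$
\langle\hat Q_{\mathcal B}\rangle_\beta<\epsilon,\qquad
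\big\langle\hat Q_{\theta_{\mathbf t}\mathcal G_i}(1-\hat Q_{\theta_{\mathbf t'}\mathcal G_i})\big\rangle_\beta<\epsilon
\quad\text{for all $i$ and }\mathbf t\ne\mathbf t'.\tag{2.3}
$$

*Suppose that (2.3) holds for all large $L$, that $\langle\hat Q_{\mathcal G_i}\rangle_\beta$ does not depend on $i$, and that $(n+1)\epsilon<1/2$. Then there are $n$ distinct $B\mathbb Z^d$-invariant KMS states with $\langle\hat Q_{\mathcal G_i}\rangle^{(i)}\ge1-(n+1)\epsilon$.*

The bounds (2.3) are also the main input for the temperature-driven transitions of [BCS, Proposition 3.10]. Our task is therefore to bound $\mathfrak q$.

## 3. Main results

### 3.1. Matrix elements of Gibbs–Boltzmann weights

**Theorem 3.1.** *Let $H$ be a polynomial Hamiltonian and $\gamma\in(0,1/4)$. There are $c,C>0$, depending only on $\gamma,p_0,J_0$, such that the following holds for $0\le\beta\le cS$ and all $\Omega,\Omega'$. With $g=\nabla H^\infty(\Omega)$,*

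$$
\Big|\log\langle\Omega|e^{-\beta H}|\Omega\rangle+\beta H^\infty(\Omega)-\frac{\beta^2}{4S}\|g\|^2\Big|\le\gamma\frac{\beta^2}{S}\|g\|^2+C\frac\beta SN\tag{3.1}
$$

*and*

$$
|\langle\Omega'|e^{-\beta H}|\Omega\rangle|\le\exp\Big\{-\beta H^\infty(\Omega)-\frac S5\|\Omega-\Omega'\|^2+C\frac{\beta^2}S\|g\|^2+C\frac\beta SN\Big\}.\tag{3.2}
$$

The corresponding error in [BCS, Theorem 3.1] is of order $\beta N/\sqrt S$, for $\beta\le c\sqrt S$. The term with coefficient $1/4$ was computed there for a single spin in a field. It is unavoidable pointwise, but it is harmless on average.

**Corollary 3.2.** *There are $c,C>0$, depending only on $p_0,J_0$ and with $Cc\le1/2$, such that for $\beta\le cS$ and every event $\mathcal A$,*

$$
e^{-CN\beta/S}\,\mathbb P_\beta(\mathcal A)\le\langle\hat Q_{\mathcal A}\rangle_\beta\le e^{CN\beta/S}\,\mathbb P_\beta(\mathcal A)^{1-C\beta/S}.
$$

### 3.2. Absence of clustering

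**Theorem 3.3.** *Let $H$ be a polynomial Hamiltonian on $\mathbb T_L$ and let $c,C$ be as in Corollary 3.2. For every block event $\mathcal B$,*

$$
\mathfrak q_{L,\beta}(\mathcal B)\le
\begin{cases}
e^{CB^d\beta/S}\,\mathfrak p_{L,\beta}(\mathcal B)^{1-C\beta/S},&\beta\le cS,\\[1mm]
(4S+2)^{B^d}\,\mathfrak p_{L,cS}(\mathcal B)^{1/2},&\beta\ge cS.
\end{cases}\tag{3.3}
$$

*In the chessboard setting, (2.3) holds whenever the right-hand side is less than $\delta(\epsilon,d)$.*

The first line improves [BCS, Theorem 3.7] from $\beta\ll\sqrt S$ to $\beta\le cS$, with the same bad event. (The factor $B^d$ in the exponent also arises in the proof of their Lemma 4.3.) The second line gives all lower temperatures, for large $S$, when the classical weight decays exponentially in $\beta$. If the classical weight is small only for entropic reasons, the order $S$ cannot be exceeded in general.

**Proposition 3.4.** *For $a\in(0,1)$, let*

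$$
H=\sum_rh(s_r^z),\qquad h(x)=(1-x^2)(1+a-x),
$$

*and take $B=1$ and $\mathcal B=\{\Omega_0^z\le0\}$. If $S\to\infty$ and $\beta/S\to\infty$, then $\mathfrak p_{L,\beta}(\mathcal B)\to a/(2+2a)$, while $\mathfrak q_{L,\beta}(\mathcal B)\to1/2$.*

### 3.3. Spin waves and the remaining temperatures

Consider now

$$
H=\tfrac12\,\mathbf s\cdot M\mathbf s=\tfrac12\sum_{r,r'}\mathbf s_r\cdot M_{r-r'}\mathbf s_{r'},
$$

where the real $3\times3$ matrices $M_r=M_{-r}^{\mathsf T}$ vanish for large $r$. Let $\mathfrak M$ be the weakly compact set of $B\mathbb Z^d$-invariant probability measures on $(\mathbb S^2)^{\mathbb Z^d}$ with zero mean classical energy density. We call $H$ *quadratic* if

$$
\hat M(k)\ge0,\qquad\det\hat M\not\equiv0,\qquad\mathfrak M\ne\emptyset.
$$

Thus $H$ is a sum of squares, its classical minimum is zero, and $M$ has no flat band at zero.

Given a configuration $w$ on the torus and $m\ge0$, let $A_{w,m}$ be the restriction of the form $M+m$ to $\bigoplus_rw_r^\perp$. Let $\mathsf J_w$ act by $x_r\mapsto w_r\times x_r$. The eigenvalues of $\mathsf J_wA_{w,m}$ are $\pm i\omega_j(w,m)$, $j=1,\dots,N$, where the $\omega_j\ge m$ are the spin-wave frequencies.

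The frequencies are uniformly bounded for bounded $m$, and their even power sums are sums of local polynomials in $(w,m)$. Sample $w$ from $\nu\in\mathfrak M$ and restrict it to the torus. The mean empirical law of the frequencies then converges, as $L\to\infty$, to a probability measure $\varrho_{\nu,m}$ that is continuous in $(\nu,m)$. Write $\varrho_\nu=\varrho_{\nu,0}$, and for $K\in[0,\infty)$ set

$$
\phi_K(\nu)=\int G_K\,d\varrho_\nu,\qquad G_K(\omega)=\log\frac{2\sinh(K\omega/2)}K,\qquad G_0(\omega)=\log\omega.
$$

By Lemma 4.4 below, $\phi_K$ is finite and continuous. For a closed block event $\mathcal B$, define

$$
\Gamma_K(\mathcal B)=\min\{\phi_K(\nu):\nu\in\mathfrak M,\ \nu(\mathcal B)=1\}-\min_{\mathfrak M}\phi_K,
\qquad\Gamma_\infty=\limsup_{K\to\infty}\Gamma_K,
$$

with $\min\emptyset=\infty$.

**Theorem 3.5.** *Let $H$ be quadratic and let $\mathcal B$ be a closed block event. Let $S,\beta,L\to\infty$ with $L\ge\beta^2$ and $\beta/S\to K\in[0,\infty]$. Then*

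$$
\limsup\mathfrak q_{L,\beta}(\mathcal B)\le e^{-B^d\Gamma_K(\mathcal B)}.\tag{3.4}
$$

*If $K<\infty$, then also*

$$
-N^{-1}\log Z(\beta)-\log(\beta/S)\longrightarrow\min_{\mathfrak M}\phi_K.\tag{3.5}
$$

**Corollary 3.6.** *In the chessboard setting, suppose that $H$ is quadratic, $\mathcal B$ is closed, and $\sup_{K\ge0}e^{-B^d\Gamma_K(\mathcal B)}<\delta(\epsilon,d)$. Then there are $S_0,\beta_0$ such that (2.3) holds for all $S\ge S_0$, $\beta\ge\beta_0$ and $L\ge\beta^2$.*

The case $K=0$ describes thermal selection and $K=\infty$ selection by zero-point energy. Theorems 3.1 and 3.5 and the bound (3.3) do not use reflection positivity. It enters only through Proposition 2.1.

## 4. Proofs

### 4.1. Bounds on matrix elements

We conjugate by an exponential weight, as in Agmon estimates; see [D2] for such estimates on eigenfunctions of spin systems. Fix $\Omega$ and put $n_r=n_r^{\Omega_r}$, $\mathcal N=\sum_rn_r$ and $g=\nabla H^\infty(\Omega)$. We write $\operatorname{Re}X=(X+X^*)/2$.

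**Lemma 4.1.** *For $|u|\le u_0$ there is $C=C(u_0,p_0,J_0)$ such that*

$$
\operatorname{Re}\big(e^{-u\mathcal N}He^{u\mathcal N}\big)\ge H^\infty(\Omega)+\cosh u\sum_rg_r\cdot\mathbf s_r-\frac CS(\mathcal N+N).
$$

*Proof.* Write $\mathbf s_r=(1-n_r/S)\Omega_r+\mathbf s_r^\perp$. Conjugation multiplies the raising and lowering operators by $e^{\pm u}$. Hence

$$
\delta_r:=e^{-u\mathcal N}\mathbf s_re^{u\mathcal N}-\Omega_r=-\frac{n_r}S\Omega_r+\cosh u\ \mathbf s_r^\perp\pm i\sinh u\ \Omega_r\times\mathbf s_r^\perp .
$$

The identity $\mathbf s_r^2=1+1/S$ gives $(\mathbf s_r^\perp)^2\le(2n_r+1)/S$, and clearly $(n_r/S)^2\le2n_r/S$. So each component $\delta$ of $\delta_r$ satisfies

$$
\|\delta\|\le C,\qquad\delta^*\delta+\delta\delta^*\le C(n_r+1)/S.
$$

Expand each monomial in the $\delta$'s. The constant terms add up to $H^\infty(\Omega)$. The linear terms have real part $\cosh u\sum_rg_r\cdot\mathbf s_r$, up to an error between $\pm C\mathcal N/S$. A product of $k\ge2$ factors satisfies

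$$
|\langle\Phi,\delta_1\cdots\delta_k\Phi\rangle|\le C\|\delta_1^*\Phi\|\,\|\delta_k\Phi\|.
$$

Summing over the monomials proves the lemma. ∎

*Proof of Theorem 3.1.* Let $u:[0,1]\to[-u_0,u_0]$ be smooth and put $\Phi(t)=e^{-u(t)\mathcal N}e^{-t\beta H}|\Omega\rangle$. Then $\Phi(0)=|\Omega\rangle$ and

$$
\Phi'=-(u'\mathcal N+\beta e^{-u\mathcal N}He^{u\mathcal N})\Phi.
$$

Since $g_r\perp\Omega_r$, for $a>0$ and real $b$ we have

$$
an_r+b\,g_r\cdot\mathbf s_r\ge aS-\sqrt{a^2S^2+b^2|g_r|^2}\ge-\frac{b^2|g_r|^2}{2aS}.
$$

If $a(t):=u'(t)-C\beta/S$ is positive, this and Lemma 4.1 yield

$$
\log\|\Phi(1)\|\le-\beta H^\infty(\Omega)+\frac{\beta^2\|g\|^2}{2S}\int_0^1\frac{\cosh^2u(t)}{a(t)}\,dt+C\frac\beta SN.\tag{4.1}
$$

For the upper bound in (3.1), define $\eta\in(0,1)$ by $1/(4\eta^2)=1/4+\gamma/2$ and take $\tanh u(t)=\eta(2t-1)$. Then $u'=2\eta\cosh^2u$, so $a\ge2\eta^2\cosh^2u$ when $c$ is small. Since $\langle\Omega|e^{-\beta H}|\Omega\rangle=\langle\Omega|\Phi(1)\rangle$, the bound (4.1) gives the upper bound, even with $\gamma/2$ in place of $\gamma$.

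For (3.2), take $u(t)=t-2$. The matrix element is at most $\|e^{-\mathcal N}|\Omega'\rangle\|\,\|\Phi(1)\|$ in modulus. By (2.1),

$$
\|e^{-\mathcal N}|\Omega'\rangle\|\le\exp\big\{-\tfrac14(1-e^{-2})S\|\Omega-\Omega'\|^2\big\},
$$

and $(1-e^{-2})/4>1/5$.

For the lower bound in (3.1), put $\tau=\beta/S$ and move each $\Omega_r$ along the geodesic with initial vector $-\tau g_r$. The resulting configuration $\Omega'$ satisfies

$$
H^\infty(\Omega')\le H^\infty(\Omega)-(\tau-C\tau^2)\|g\|^2,\qquad\|\nabla H^\infty(\Omega')\|\le(1+C\tau)\|g\|,
$$

$$
|\langle\Omega|\Omega'\rangle|^2=\prod_r\cos^{4S}(\tau|g_r|/2)\ge e^{-(1/2+C\tau)\beta\tau\|g\|^2}.
$$

By Cauchy–Schwarz,

$$
\langle\Omega|e^{-\beta H}|\Omega\rangle\ge\frac{|\langle\Omega|\Omega'\rangle|^2}{\langle\Omega'|e^{\beta H}|\Omega'\rangle}.
$$

Apply the upper bound to $-H$ in the denominator. The coefficient of $\beta\tau\|g\|^2$ in the resulting exponent is at least $1-\frac12-\frac14-\frac\gamma2-C\tau$, which exceeds $\frac14-\gamma$ for small $c$. ∎

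*Proof of Corollary 3.2.* Let $\Phi_\tau$ be the flow of $-\nabla H^\infty$ at a small fixed time $\tau>0$. The Hessian bound gives

$$
H^\infty\circ\Phi_\tau\le H^\infty-\tfrac\tau2\|\nabla H^\infty\|^2,
$$

and the Jacobian of $\Phi_\tau$ is at least $e^{-C\tau N}$. Changing variables in the classical partition function, we get

$$
\mathbb E_\beta\,e^{\beta\tau\|\nabla H^\infty\|^2/2}\le e^{C\tau N}.
$$

Put $Y=\exp\{\beta^2\|\nabla H^\infty\|^2/(2S)\}$ and $\zeta=\beta/(\tau S)$, which is less than $1$ for small $c$. Hölder's inequality gives

$$
\mathbb E_\beta(1_{\mathcal A}Y)\le\mathbb P_\beta(\mathcal A)^{1-\zeta}e^{CN\beta/S}.\tag{4.2}
$$

Let $F(\Omega)=\langle\Omega|e^{-\beta H}|\Omega\rangle$. By (3.1) with $\gamma=1/8$,

$$
e^{-CN\beta/S}\le Fe^{\beta H^\infty}\le Ye^{CN\beta/S}.
$$

Insert these bounds in $\langle\hat Q_{\mathcal A}\rangle_\beta=\int_{\mathcal A}F\big/\int F$ and use (4.2), for $\mathcal A$ and for the whole space. Finally, decrease $c$ so that $Cc\le1/2$. ∎

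### 4.2. Bounds on universal contours

The next lemma lets one temperature control all lower ones.

**Lemma 4.2.** *If $\beta\ge\beta_1$ and $Q\ge0$, then*

$$
\langle Q\rangle_\beta\le\frac{Z(\beta_1)^2}{Z(2\beta_1)}\langle Q\rangle_{\beta_1}\le(2S+1)^N\langle Q\rangle_{\beta_1}.
$$

*Proof.* Let $E_0$ be the lowest eigenvalue of $H$. Then

$$
e^{-\beta H}/Z(\beta)\le e^{-\beta(H-E_0)}\le e^{-\beta_1(H-E_0)},
$$

and $Z(2\beta_1)\le e^{-\beta_1E_0}Z(\beta_1)$. This gives the first inequality. The second is Cauchy–Schwarz. ∎

*Proof of Theorem 3.3.* We have $\prod_{\mathbf t}\hat Q_{\mathcal B_{\mathbf t}}=\hat Q_{\bigcap_{\mathbf t}\mathcal B_{\mathbf t}}$, so the first line of (3.3) follows from Corollary 3.2. The second follows from the first by Lemma 4.2 with $\beta_1=cS$, since $e^{1/2}<2$. Now apply Proposition 2.1. ∎

*Proof of Proposition 3.4.* The sites are independent. Classically $\Omega^z$ is a priori uniform on $[-1,1]$, and $h$ vanishes only at $1$ and $-1$, with slopes of modulus $2a$ and $2(2+a)$. Laplace's method gives the limit of $\mathfrak p$.

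Since $h(x)\ge a(1-|x|)$, the eigenstates other than $S^z=\pm S$ have total Boltzmann weight at most $2\sum_{n\ge1}e^{-a\beta n/S}\to0$. The two remaining states have weight one each. By symmetry, the expectations of $\hat Q_{\mathcal B}$ in them add up to one. ∎

For Theorem 3.5 we need to convert an equal-time expectation into a free energy. The Golden–Thompson inequality points the wrong way, so we prove an approximate converse. Let $V_0$ be a fixed self-adjoint polynomial in the spins of $\Lambda_B$, and let $V=\sum_{\mathbf t}V_{\mathbf t}$ be the sum of its translates to all blocks.

**Lemma 4.3.** *There is $C=C(H,V_0)$ such that*

$$
\operatorname{Tr}(e^{-V}e^{-\beta H})\le e^{C\beta N/S^2}\operatorname{Tr}e^{-\beta H-V}.
$$

*Proof.* The matrix $X(t)=e^{-tV}e^{-t\beta H}$ solves $X'=-A(t)X$ with $A(t)=V+\beta e^{-tV}He^{tV}$. Hence $X(1)$ is the limit, as $k\to\infty$, of ordered products of the $k$ factors

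$$
e^{-\operatorname{Re}A(j/k)/k}\,e^{-i\operatorname{Im}A(j/k)/k}.
$$

The second exponential is unitary. Hölder's inequality for Schatten norms therefore gives

$$
\operatorname{Tr}X(1)\le\max_{0\le t\le1}\operatorname{Tr}e^{-\operatorname{Re}A(t)}.
$$

Let $h$ be a local term of $H$, and let $W$ be the sum of the boundedly many $V_{\mathbf t}$ whose blocks meet its support. The $V_{\mathbf t}$ commute, so

$$
\operatorname{Re}(e^{-tV}he^{tV})=\cosh(t\operatorname{ad}_W)h.
$$

This differs from $h$ by at most $e^{2\|W\|}\|[W,[W,h]]\|\le C/S^2$ in norm, because each commutator produces a factor $1/S$. Thus $\operatorname{Re}A(t)\ge\beta H+V-C\beta N/S^2$. ∎

### 4.3. The spin-wave free energy

From now on $H$ is quadratic. Put

$$
\chi(a)=\frac12\int_{[-\pi,\pi]^d}\log\det\big(1+a\hat M(k)^{-1}\big)\frac{dk}{(2\pi)^d}.
$$

The logarithm of the nonzero trigonometric polynomial $\det\hat M$ is integrable. Hence $\chi$ is finite, and $\chi(a)\to0$ as $a\downarrow0$.

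**Lemma 4.4.** *For all $a,m>0$ and all $w$,*

$$
\frac1N\sum_j\log\Big(1+\frac a{\omega_j(w,m)}\Big)\le\frac1{2N}\log\det\big(1+a(M+m)^{-1}\big)\le\chi(a)+\frac C{mL}.\tag{4.3}
$$

*Consequently $\int\log(1+a/\omega)\,d\varrho_\nu\le\chi(a)$ for $\nu\in\mathfrak M$, and $\phi_K$ is finite and continuous.*

*Proof.* The eigenvalues of $(\mathsf J_wA_{w,m})^{-1}$ have moduli $1/\omega_j$, each occurring twice. Its singular values are the eigenvalues of $A_{w,m}^{-1}$. Weyl's majorant theorem [Bh], followed by interlacing, gives the first inequality. The second compares a Riemann sum with an integral whose integrand has gradient $O(1/m)$.

Let $L\to\infty$ and then $m\downarrow0$, using lower semicontinuity, to get the bound for $\varrho_\nu$. Finally,

$$
G_K^a(\omega):=G_K(\omega)+\log(1+a/\omega)
$$

is jointly continuous in $K,\omega\ge0$, and $\int G_K^a\,d\varrho_\nu\to\phi_K(\nu)$ uniformly in $\nu$ as $a\downarrow0$. ∎

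**Bosons.** We use the Holstein–Primakoff correspondence [HP] around a configuration $w$. At site $r$, identify the eigenvectors of $n_r^{w_r}$ with the first $2S+1$ number states of an oscillator $(\hat q_r,\hat p_r)$ with number operator $n_r$. Writing $n=n'+(2S+1)n''$ factors the oscillator space as $\mathbb C^{2S+1}\otimes\ell^2(\mathbb N_0)$, and we let $\mathbf s_r$ act on the first factor.

With a right-handed orthonormal frame $(e_r^1,e_r^2,w_r)$, define $z_r$ and $\rho_r$ by

$$
z_r=S^{-1/2}(\hat q_re_r^1+\hat p_re_r^2),\qquad\mathbf s_r=w_r+z_r+\rho_r .
$$

The components of $\rho_r$ are tridiagonal, with entries at most $C(n+1)/S$ in column $n$. For $n\le2S$ this follows from $\sqrt{2S}-\sqrt{2S-n}\le n/\sqrt{2S}$. For $n>2S$ it follows by bounding $\mathbf s_r$, $w_r$ and $z_r$ separately.

For a state $\tau$, the formula $\|x\|_\tau^2=\tau(x\cdot Mx)$ defines a seminorm on vectors of self-adjoint operators. We have

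$$
\|\mathbf s\|_\tau^2=2\tau(H),\qquad\|\rho\|_\tau^2\le CS^{-2}\sum_r\tau\big((n_r+1)^2\big).\tag{4.4}
$$

For $m>0$, symplectic diagonalization shows that $\mathcal H_m=\frac12z\cdot(M+m)z$ has eigenvalues $S^{-1}\sum_j\omega_j(k_j+\frac12)$ with $k_j\in\mathbb N_0$. Thus

$$
-\log\operatorname{Tr}e^{-\beta\mathcal H_m}=N\log(\beta/S)+\sum_jG_{\beta/S}\big(\omega_j(w,m)\big).\tag{4.5}
$$

The following lemma, proved in Section 6.1, describes the measurement. We write $\operatorname{Ent}$ for the von Neumann entropy.

**Lemma 4.5.** *Let $S^{-1/2}\le R\le1$, and let $\sigma$ be a faithful state of the spins. Sample $\Omega$ from its Husimi measure, and put*

$$
y=\Omega+R\xi,\qquad w_r=y_r/|y_r|,\qquad\mathsf C=\mathbb E\,\Omega\Omega^{\mathsf T},
$$

*where $\xi$ is an independent standard Gaussian vector in $\mathbb R^{3N}$. There are states $\sigma_y$ of the spins such that*

- (a) $\operatorname{Ent}(\sigma)-\mathbb E\operatorname{Ent}(\sigma_y)\le\frac12\log\det(1+R^{-2}\mathsf C)$;
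- (b) $|\mathbb E\,\sigma_y(H)-\sigma(H)|\le CN(SR)^{-2}$;
- (c) $\mathbb E\,\sigma_y\big((n_r^{w_r}+1)^2\big)\le C(SR^2)^2$ *for every $r$.*

**Proposition 4.6.** *Along a sequence as in Theorem 3.5 with $K<\infty$, the limit (3.5) holds. Moreover, for $V$ as in Lemma 4.3,*

$$
\liminf\Big[-\frac1N\log\operatorname{Tr}e^{-\beta H-V}-\log\frac\beta S\Big]\ge\min_{\nu\in\mathfrak M}\big[\phi_K(\nu)+B^{-d}\nu(V_0^\infty)\big].\tag{4.6}
$$

*Proof.* Throughout, $1/S\le C/\beta$. We first prove the upper bound in (3.5). The lower bound in (3.5) is the case $V=0$ of (4.6).

*Upper bound.* Fix $\nu\in\mathfrak M$ and $m\in(0,1)$. Sample $w$ from $\nu$ and restrict it to the torus. Only the seam contributes to the mean energy, so $\mathbb E\,w\cdot Mw\le CN/L\le CN/\beta^2$.

Let $\tau$ be the Gibbs state of $\mathcal H_m$. It is centered Gaussian, and the coordinates of its $j$th normal mode have variance

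$$
\frac1{2S}\coth\frac{\beta\omega_j}{2S}\le\frac C{\beta\omega_j}.
$$

The covariance of $z$ is therefore at most $C\beta^{-1}A_{w,m}^{-1}\le C/(m\beta)$. By Wick's rule, $\tau((n_r+1)^2)\le C_m(S/\beta)^2$. Hence $\|z\|_\tau^2\le C_mN/\beta$ and $\|\rho\|_\tau^2\le C_mN/\beta^2$. The triangle inequality and (4.4) give

$$
\beta\,\mathbb E\,\tau(H)\le\beta\,\mathbb E\,\tau(\mathcal H_m)+C_mN\beta^{-1/2}.
$$

Let $\tau'$ be the marginal of $\tau$ on the spin factors. Since $\tau(n_r'')\le C_m/\beta$, each discarded factor has entropy $o(1)$. By subadditivity, $\operatorname{Ent}(\tau')\ge\operatorname{Ent}(\tau)-o(N)$.

Use $\tau'$ in the Gibbs variational principle, apply (4.5), and average over $w$. The limsup of the left side of (3.5) is then at most $\int G_K^a\,d\varrho_{\nu,m}$, for any $a>0$. Let $m\downarrow0$ and then $a\downarrow0$ to obtain the bound $\phi_K(\nu)$.

*Lower bound.* Let $\sigma$ be the state proportional to $e^{-\beta H-V}$, so that

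$$
-\log\operatorname{Tr}e^{-\beta H-V}=\beta\sigma(H)+\sigma(V)-\operatorname{Ent}(\sigma).\tag{4.7}
$$

Put

$$
\mu=\beta^{-1}\log\beta,\qquad R^2=\beta^{-3/4},\qquad m=\beta^{-1/2}.
$$

The upper bound just proved, together with $\|V\|\le CN$ and $\operatorname{Ent}(\sigma)\le N\log(2S+1)$, gives $\sigma(H)\le C\mu N$. By (2.2), the Husimi measure of $\sigma$ then satisfies

$$
\mathbb E\,\Omega\cdot M\Omega\le C\mu N.\tag{4.8}
$$

We apply Lemma 4.5 and estimate the three terms of (4.7).

*Entropy.* For matrices $\mathsf A>0$ and $\mathsf X\ge0$,

$$
\log\det(1+\mathsf X)\le\log\det(1+\mathsf A^{-1})+\operatorname{Tr}\mathsf{AX}.
$$

To see this, put $\mathsf G=(1+\mathsf A^{-1})^{-1}$, apply $\log\det\mathsf Y\le\operatorname{Tr}(\mathsf Y-1)$ to $\mathsf Y=\mathsf G^{1/2}(1+\mathsf X)\mathsf G^{1/2}$, and use $\mathsf G\le1$ and $\mathsf G\le\mathsf A$.

Take $\mathsf X=R^{-2}\mathsf C$ and $\mathsf A=\lambda(M+\mu)$. By (4.3) and (4.8), the right side of (a) is at most

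$$
N\big[\chi(1/\lambda)+C/(\mu L)+C\lambda\mu/R^2\big].
$$

The last two terms tend to zero, and $\lambda$ is arbitrary. Hence

$$
\operatorname{Ent}(\sigma)\le\mathbb E\operatorname{Ent}(\sigma_y)+o(N).\tag{4.9}
$$

*Energy.* Regard $\sigma_y$ as a state of the oscillators built around $w$, supported on $n_r\le2S$. By (b), (c) and (4.4),

$$
\mathbb E\|\mathbf s\|_{\sigma_y}^2\le C\mu N,\qquad\mathbb E\|\rho\|_{\sigma_y}^2\le CNR^4,\qquad\mathbb E\,\sigma_y(z_r^2)\le CR^2.
$$

Let $\mathcal H'=\frac12(w+z)\cdot M(w+z)+\frac m2z\cdot z$. The triangle inequality and Cauchy–Schwarz give

$$
\beta\,\mathbb E\,\sigma_y(\mathcal H')\le\beta\sigma(H)+CN\beta\big[(SR)^{-2}+\sqrt\mu R^2+R^4+mR^2\big]=\beta\sigma(H)+o(N).\tag{4.10}
$$

As a classical polynomial in $z$, the expression $\mathcal H'$ is nonnegative. Completing the square shows that the operator $\mathcal H'$ is unitarily equivalent to $\mathcal H_m$ plus a nonnegative constant. This step does not require $w$ to be a ground state. The variational principle and (4.5) now give

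$$
\beta\sigma_y(\mathcal H')-\operatorname{Ent}(\sigma_y)\ge N\log(\beta/S)+\sum_jG_{\beta/S}\big(\omega_j(w,m)\big).\tag{4.11}
$$

*Potential.* We have $|w_r-\Omega_r|\le2R|\xi_r|$. By (2.2) and block-translation invariance,

$$
\sigma(V)/N=B^{-d}\,\mathbb E\,V_0^\infty(w)+o(1).
$$

To conclude, extend $w$ periodically to $\mathbb Z^d$. Pass to a subsequence that realizes the liminf in (4.6) and along which the law of $w$ converges to some $\nu$. By (4.8) and $R\to0$, we have $\nu\in\mathfrak M$. The mean empirical law of the $\omega_j(w,m)$ converges to $\varrho_\nu$, by convergence of even moments. So (4.3) gives, for each $a>0$,

$$
\liminf\frac1N\,\mathbb E\sum_jG_{\beta/S}(\omega_j)\ge\int G_K^a\,d\varrho_\nu-\chi(a)\ge\phi_K(\nu)-\chi(a).
$$

Let $a\downarrow0$ and combine with (4.7) and (4.9)–(4.11). ∎

### 4.4. Passing to all temperatures

*Proof of Theorem 3.5.* It remains to prove (3.4), and we may assume $\mathcal B\ne\emptyset$.

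Suppose first that $K<\infty$. Given $\lambda>0$, choose a self-adjoint polynomial $V_0$ with

$$
\lambda\operatorname{dist}(\cdot,\mathcal B)-2/\lambda\le V_0^\infty\le\lambda\operatorname{dist}(\cdot,\mathcal B)-1/\lambda.
$$

Then $1_{\mathcal B}\le e^{-1/\lambda}e^{-V_0^\infty}$. By the consequence of (2.2) noted in Section 2.1, $\hat Q_{\mathcal B}\le e^{-V_0}$ for large $S$. The blocks are disjoint, so $\prod_{\mathbf t}\hat Q_{\mathcal B_{\mathbf t}}\le e^{-V}$.

Since $\beta/S^2\to0$, Lemma 4.3 and Proposition 4.6 yield

$$
\limsup\log\mathfrak q_{L,\beta}(\mathcal B)\le B^d\min_{\mathfrak M}\phi_K-\min_{\nu\in\mathfrak M}\big[B^d\phi_K(\nu)+\lambda\nu(\operatorname{dist}(\cdot,\mathcal B))\big]+\frac2\lambda.
$$

By compactness and continuity, the right side tends to $-B^d\Gamma_K(\mathcal B)$ as $\lambda\to\infty$.

Now suppose $K=\infty$. For $\kappa\in(0,\infty)$ put $f_\kappa=\log\kappa+\min_{\mathfrak M}\phi_\kappa$, and let $e_*=\min_{\nu\in\mathfrak M}\frac12\int\omega\,d\varrho_\nu$. The inequalities

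$$
x/2-\log(1+1/x)\le\log\big(2\sinh(x/2)\big)\le x/2
$$

and Lemma 4.4 give $\kappa e_*-\chi(1/\kappa)\le f_\kappa\le\kappa e_*$. Taking $\beta_1=\kappa S$ in (3.5), we obtain

$$
\frac1N\log\frac{Z(\beta_1)^2}{Z(2\beta_1)}\longrightarrow f_{2\kappa}-2f_\kappa\le2\chi(1/\kappa).
$$

Lemma 4.2 and the case already proved show that

$$
\limsup\log\mathfrak q_{L,\beta}(\mathcal B)\le-B^d\big[\Gamma_\kappa(\mathcal B)-2\chi(1/\kappa)\big].
$$

Let $\kappa\to\infty$ along a sequence realizing $\Gamma_\infty$. ∎

*Proof of Corollary 3.6.* If the claim failed, Proposition 2.1 would give a sequence with $S,\beta\to\infty$, $L\ge\beta^2$ and $\mathfrak q_{L,\beta}(\mathcal B)\ge\delta$. Along a subsequence $\beta/S$ converges in $[0,\infty]$, which contradicts (3.4). ∎

## 5. Applications

### 5.1. General considerations

Consider (1.1) with $d\in\{2,3\}$. This is the reflection-positive form of the two models used in [BCS, Sections 5.4 and 5.5]. Since $\sum_\alpha(\mathbf v_\alpha\cdot\mathbf s)^2=\frac d2(\mathbf s^2-(s^y)^2)$, up to an additive constant we have

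$$
H=\frac12\sum_{r,\alpha}\big(\mathbf v_\alpha\cdot(\mathbf s_r-\mathbf s_{r+e_\alpha})\big)^2+\frac d2\sum_r(s_r^y)^2.\tag{5.1}
$$

The matrix $\hat M(k)$ is positive definite when no $k_\alpha$ vanishes, and constant configurations in the $xz$-plane have zero energy. So $H$ is quadratic. Every $\nu\in\mathfrak M$ is supported on *ground states*, meaning configurations for which every square in (5.1) vanishes.

Let $\hat u_j$ be the unit vector in the $xz$-plane at angle $j\pi/d$. Fix $\kappa\in(0,\pi/12]$ and $B\ge2$. The good events are

$$
\mathcal G_j=\{|\Omega_r\cdot\hat u_j|>\cos\kappa\ \ \forall r\in\Lambda_B\},\quad j=0,1,\qquad\text{if }d=2,
$$

$$
\mathcal G_j=\{\Omega_r\cdot\hat u_j>\cos\kappa\ \ \forall r\in\Lambda_B\},\quad j=0,\dots,5,\qquad\text{if }d=3.
$$

The bad event is closed, and we are in the chessboard setting with $\ell=1$. Rotating all spins by $\pi/d$ about the $y$-axis while cyclically permuting the lattice axes preserves $H$. This symmetry permutes the good events transitively, so they have equal expectations.

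### 5.2. Order by disorder: orbital-compass and 120-degree models

**Theorem 5.1.** *For each $\epsilon\in(0,1/10)$ there are $S_0,\beta_0<\infty$ such that the following holds for all $S\ge S_0$ and all $\beta\in[\beta_0,\infty]$.*

1. *The orbital-compass model has two distinct translation-invariant KMS states with $\langle(\hat u_j\cdot\mathbf S_0)^2\rangle^{(j)}\ge(1-\epsilon)S^2$, $j=0,1$.*
2. *The 120-degree model has six distinct translation-invariant KMS states with $\langle\hat u_j\cdot\mathbf S_0\rangle^{(j)}\ge(1-\epsilon)S$, $j=0,\dots,5$.*

*For $\beta=\infty$, "KMS state" means infinite-volume quantum ground state.*

In [BCS, Theorems 5.12 and 5.17] this is proved for $\beta_0\le\beta\le c\sqrt S$.

We must compare $\phi_K$ among ground states, for all $K$ at once. The comparison for the classical 120-degree model is due to Biskup, Chayes and Nussinov [BCN]. We obtain all $K$ from a single inequality between heat kernels.

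For a ground state $w$, let $b_\alpha(r)=\mathbf v_\alpha\cdot(\hat e_y\times w_r)$, and define $D_w$ on $\ell^2(\mathbb Z^d)$ by

$$
\langle f,D_wf\rangle=\sum_{r,\alpha}\big(b_\alpha(r)f_r-b_\alpha(r+e_\alpha)f_{r+e_\alpha}\big)^2.
$$

The form $M$ on the tangent space splits as $D_w\oplus d\cdot1$. The numbers $\omega^2/d$ are therefore distributed as the spectrum of $D_w$:

$$
\int e^{-t\omega^2/d}\,d\varrho_\nu=B^{-d}\sum_{r\in\Lambda_B}\nu\big(e^{-tD_w}(r,r)\big).\tag{5.2}
$$

Let $p_t^*$ be the value of $e^{-tD_w}(r,r)$ for $w\equiv\hat u_0$.

**Proposition 5.2.** *Every ground state satisfies $e^{-tD_w}(r,r)\le p_t^*$ for all $r$ and $t>0$. There is $c(\kappa)>0$ such that, if $w\in\mathcal B$ and $t\in[1,2]$, then*

$$
\sum_{r\in\Lambda_B}\big[p_t^*-e^{-tD_w}(r,r)\big]\ge c(\kappa)B^{d-1}.
$$

The proof is in Section 6.2.

*Proof of Theorem 5.1.* Let $\nu_*$ be the point mass at $w\equiv\hat u_0$, and let $\Delta_t(\nu)\ge0$ be $p_t^*$ minus the quantity (5.2). Frullani's integral gives, for $a>0$,

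$$
\int\log(\omega^2/d+a)\,d(\varrho_\nu-\varrho_{\nu_*})=\int_0^\infty e^{-at}\Delta_t(\nu)\frac{dt}t\ge0.
$$

By monotone convergence this also holds for $a=0$. The product formula for $\sinh$ reads

$$
G_K(\omega)=\log\omega+\sum_{j\ge1}\log\Big(1+\frac{K^2\omega^2}{4\pi^2j^2}\Big).
$$

Each term contributes a nonnegative amount to $\phi_K(\nu)-\phi_K(\nu_*)$. Keeping only the first, we get

$$
\phi_K(\nu)-\phi_K(\nu_*)\ge\frac12\int_1^2\Delta_t(\nu)\frac{dt}t.
$$

So $\nu_*$ minimizes $\phi_K$, and Proposition 5.2 gives

$$
B^d\,\Gamma_K(\mathcal B)\ge\tfrac12c(\kappa)B^{d-1}\log2\qquad\text{for all }K\ge0.
$$

Choose $\kappa$ and $\epsilon'$ small in terms of $\epsilon$, and then choose $B$ so large that Corollary 3.6 applies with $\epsilon'$. For $S\ge S_0$ and $\beta_0\le\beta<\infty$, Proposition 2.1 provides KMS states with $\langle\hat Q_{\mathcal G_j}\rangle^{(j)}\ge1-7\epsilon'$.

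By (2.2), after increasing $S_0$, the stated spin bounds hold at every site of $\Lambda_B$. Averaging over translations makes the states translation invariant and preserves the bounds. The bounds are uniform in $\beta$, and weak limits of KMS states as $\beta\to\infty$ are ground states [BR, Section 5.3]. This covers $\beta=\infty$. Since $\epsilon<1/10$, the bounds for different $j$ exclude each other when $S_0$ is large, so the states are distinct. ∎

## 6. Appendix

### 6.1. Technical claims: the measurement

*Proof of Lemma 4.5.* Let $g_R$ be the centered Gaussian density on $\mathbb R^3$ with covariance $R^2$. Put

$$
E_y=\bigotimes_rT\big(g_R(y_r-\cdot)\big),\qquad F_y=E_y^{1/2},\qquad\sigma_y=F_y\sigma F_y/\sigma(E_y).
$$

Then $\int E_y\,dy=1$, and $\sigma(E_y)$ is the density of $y$.

(a) The left side is Groenewold's information gain [Gr]. The state $\hat\sigma_y=\sigma^{1/2}E_y\sigma^{1/2}/\sigma(E_y)$ has the same spectrum as $\sigma_y$. Define

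$$
\hat\sigma_\Omega=\sigma^{1/2}|\Omega\rangle\langle\Omega|\sigma^{1/2}\big/\langle\Omega|\sigma|\Omega\rangle.
$$

Then $\hat\sigma_y=\mathbb E(\hat\sigma_\Omega\mid y)$ and $\sigma=\mathbb E\,\hat\sigma_\Omega$. Monotonicity of relative entropy [Lb] gives

$$
\operatorname{Ent}(\sigma)-\mathbb E\operatorname{Ent}(\sigma_y)=\mathbb E\,D(\hat\sigma_y\|\sigma)\le\mathbb E\,D\big(\operatorname{Law}(\Omega\mid y)\,\big\|\,\operatorname{Law}(\Omega)\big).
$$

The last expression is the mutual information of $\Omega$ and $y$. It is at most $\frac12\log\det(1+R^{-2}\mathsf C)$, because Gaussians maximize entropy at given second moments.

(c) Consider one site. There $E_y$ is diagonal in $n^w$, with eigenvalues $k_n(y)$. By (2.1), for any $f\ge0$,

$$
\frac1{2S+1}\int\sum_nf(n,y)k_n(y)\,dy=\mathbb E'f(n,y).\tag{6.1}
$$

Under $\mathbb E'$, the vector $\Omega$ is uniform, $y=\Omega+R\xi$, and $n$ has law $\operatorname{Bin}(2S,\frac14|w-\Omega|^2)$, where $|w-\Omega|\le2R|\xi|$.

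The operator $\int F_y(n^w+1)^2F_y\,dy$ commutes with rotations, so it is a scalar. By (6.1) it equals $\mathbb E'(n+1)^2\le C(SR^2)^2$. The measurements at the other sites integrate to the identity, and (c) follows.

(b) The single-site map $\Psi(X)=\int F_yXF_y\,dy$ is unital and commutes with rotations. The operators on $\mathbb C^{2S+1}$ contain each spherical-tensor rank $l\le2S$ once, so $\Psi$ acts on rank $l$ as a scalar $\eta_l$. Apart from the identity, $H$ involves only ranks $1$ and $2$. It therefore suffices to show that $|1-\eta_l|\le C(SR)^{-2}$ for $l=1,2$.

For a self-adjoint $X$ of rank $l$, in Hilbert–Schmidt norm,

$$
(1-\eta_l)\|X\|_2^2=\frac12\int\|[F_y,X]\|_2^2\,dy.
$$

Take $X=s^z$ or $X=s^xs^z+s^zs^x$. Then $\|X\|_2^2\ge c(2S+1)$, and the Leibniz rule gives

$$
\|[F_y,X]\|_2^2\le C\sum_a\|[F_y,s^a]\|_2^2=\frac C{S^2}\sum_{n<2S}(n+1)(2S-n)\big(\sqrt{k_n}-\sqrt{k_{n+1}}\big)^2.\tag{6.2}
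$$

By (2.1), $k_n$ is an $n$-independent multiple of $\mathbb E\,e^{-\lambda X_n}$, where $\lambda=2|y|/R^2$ and $X_n$ has law $\operatorname{Beta}(n+1,2S+1-n)$. Integration by parts gives

$$
\mathbb E\,e^{-\lambda X_n}-\mathbb E\,e^{-\lambda X_{n+1}}=\frac\lambda{n+1}\,\mathbb E\big(X_ne^{-\lambda X_n}\big).
$$

The variables $X_n$ and $e^{-\lambda X_n}$ are negatively correlated, and $\mathbb EX_n=(n+1)/(2S+2)$. Hence

$$
0\le k_n-k_{n+1}\le\zeta k_n,\qquad\zeta=\frac{|y|}{(S+1)R^2},
$$

and so $(\sqrt{k_n}-\sqrt{k_{n+1}})^2\le\zeta^2k_n$. By (6.1) and (6.2),

$$
0\le1-\eta_l\le\frac CS\,\mathbb E'\big[\zeta^2(n+1)\big]\le\frac C{S^2R^2}.\qquad∎
$$

### 6.2. Technical claims: orbital-compass and 120-degree models

Let

$$
\psi(t)=\frac1{2\pi}\int_0^{2\pi}e^{-t(2-2\cos k)}\,dk=e^{-2t}I_0(2t).
$$

This is the return probability of the walk on $\mathbb Z$ that jumps in each direction at rate one. For an angle $\theta$, put

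$$
q_\alpha=\sin^2(\theta-\varphi_\alpha),\qquad\Pi_t(\theta)=\prod_\alpha\psi(tq_\alpha).
$$

Then $p_t^*=\Pi_t(0)$.

**Lemma 6.1.** *For $t>0$ we have $\Pi_t(\theta)\le\Pi_t(0)$, with equality only when $\theta\in\frac\pi d\mathbb Z$.*

*Proof.* The function $\log\psi$ is strictly convex and vanishes at zero. For $d=2$ we have $q_1+q_2=1$, and the claim follows.

For $d=3$ we use the strict concavity of $U=I_0'/I_0$ on $(0,\infty)$. This is a known property of Bessel functions (cf. [SS]); here is a short proof. We have $U>0$, $U'>0$ and $U'=1-U/x-U^2$. Also $U=x/2-x^3/16+O(x^5)$, so $U''<0$ for small $x>0$. At a first positive zero of $U''$, differentiating the equation twice gives

$$
U'''=-4UU'/x-2(U')^2<0,
$$

which is impossible at a first zero. Thus $(\log\psi)'''<0$.

The numbers $q_\alpha$ are the roots of

$$
P(x)=x^3-\tfrac32x^2+\tfrac9{16}x-e,\qquad e=\tfrac1{16}\sin^2(3\theta).
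$$

They are distinct when $0<e<1/16$. With $f(q)=\log\psi(tq)$,

$$
\frac d{de}\sum_\alpha f(q_\alpha)=\sum_\alpha\frac{f'(q_\alpha)}{P'(q_\alpha)}.
$$

This is a second divided difference of $f'$, so it is negative. The maximum is therefore attained exactly when $e=0$. ∎

*Proof of Proposition 5.2.* In a ground state, $q_\alpha(r)=b_\alpha(r)^2=1-(\mathbf v_\alpha\cdot w_r)^2$ is constant along lines in direction $\alpha$. So $D_w$ is the Laplacian with these conductances, except possibly for the signs of its off-diagonal entries. Expanding the exponential over paths gives

$$
e^{-tD_w}(r,r)\le p_t^w(r),
$$

where $p_t^w(r)$ is the return probability of the walk with jump rates $q_\alpha$.

*The case $d=2$.* The component $w^x$ is constant along rows and $w^z$ along columns. Since their squares add up to one, both squares are constant on $\mathbb Z^2$. Thus $p_t^w(r)=\Pi_t(\theta)$, where $\theta$ is the angle of any one spin. If $w\in\mathcal B$, then $\theta$ is at distance at least $\kappa$ from $\frac\pi2\mathbb Z$. Lemma 6.1 and compactness give a uniform deficit at every site.

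*The case $d=3$.* We first recall why ground states are stratified [BCN]. Let $\nabla_\alpha$ be the lattice difference, so that $\mathbf v_\alpha\cdot\nabla_\alpha w=0$. For $\alpha\ne\alpha'$, the planar vector $\nabla_\alpha\nabla_{\alpha'}w$ is orthogonal to both $\mathbf v_\alpha$ and $\mathbf v_{\alpha'}$, and so it vanishes. Hence $\nabla_\alpha w$ depends only on $r_\alpha$, and

$$
0=\nabla_\alpha\nabla_{\alpha'}|w|^2=2\,\nabla_\alpha w\cdot\nabla_{\alpha'}w.
$$

The planar normals to $\mathbf v_\alpha$ and $\mathbf v_{\alpha'}$ are not orthogonal. It follows that $w$ depends on at most one coordinate, say $r_3$.

Since $\mathbf v_3\cdot w$ is constant, $w$ takes at most two values, which are mirror images in the line $\mathbb R\mathbf v_3$. Let $\theta$ be the angle of one of them. The reflection fixes $q_3$ and exchanges $q_1$ and $q_2$.

The third coordinate $X$ of the walk jumps at the constant rate $q_3$ in each direction. Let $t_1$ be the time it spends, up to time $t$, in layers with angle $\theta$. Conditioning on $X$, we get

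$$
p_t^w(r)=\mathbb E\Big[1_{\{X_t=r_3\}}\,\psi\big(t_1q_1+(t-t_1)q_2\big)\,\psi\big(t_1q_2+(t-t_1)q_1\big)\Big]\le\Pi_t(\theta),\tag{6.3}
$$

by convexity of $\log\psi$. With Lemma 6.1, this proves the first claim.

Now let $w\in\mathcal B$ and $t\in[1,2]$. If $\theta$ is at distance at least $\kappa$ from $\frac\pi3\mathbb Z$, Lemma 6.1 gives a uniform deficit at every site.

Otherwise the block contains both values of $w$, and they lie near different vectors $\hat u_j$. They are therefore not within $\kappa$ of $\pm\mathbf v_3$. Since $\kappa\le\pi/12$, it follows that $q_3\ge1/2$ and $|q_1-q_2|\ge2/5$. The block contains at least $B^2$ sites $r$ adjacent to an interface between the two values.

Start the walk at such a site. With probability bounded below, $X$ makes exactly two jumps, across the interface and back, and $t_1\in[t/3,2t/3]$. On this event, strict convexity makes the product in (6.3) smaller than $\psi(tq_1)\psi(tq_2)$ by a fixed amount. Each of these $B^2$ sites therefore has a uniform deficit. ∎

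## References

[Be] F. A. Berezin, Covariant and contravariant symbols of operators, *Math. USSR Izv.* 6 (1972), 1117–1151.

[Bh] R. Bhatia, *Matrix Analysis*, Springer, 1997, Chapter II.

[BCN] M. Biskup, L. Chayes and Z. Nussinov, Orbital ordering in transition-metal compounds: I. The 120-degree model, *Commun. Math. Phys.* 255 (2005), 253–292.

[BCS] M. Biskup, L. Chayes and S. Starr, Quantum spin systems at positive temperature, *Commun. Math. Phys.* 269 (2007), 611–657.

[BK] M. Biskup and R. Kotecký, True nature of long-range order in a plaquette orbital model, arXiv:1009.4297.

[BR] O. Bratteli and D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics 2*, second edition, Springer, 1997.

[CS] J. G. Conlon and J. P. Solovej, On asymptotic limits for the quantum Heisenberg model, *J. Phys. A* 23 (1990), 3199–3213.

[CG] M. Correggi and A. Giuliani, The free energy of the quantum Heisenberg ferromagnet at large spin, *J. Stat. Phys.* 149 (2012), 234–245.

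[D1] A. Deleporte, Low-energy spectrum of Toeplitz operators with a miniwell, arXiv:1610.05902.

[D2] A. Deleporte, Fractional exponential decay in the forbidden region for Toeplitz operators, arXiv:2001.07921.

[Du] N. G. Duffield, Classical and thermodynamic limits for generalised quantum spin systems, *Commun. Math. Phys.* 127 (1990), 27–39.

[FL] J. Fröhlich and E. H. Lieb, Phase transitions in anisotropic lattice spin systems, *Commun. Math. Phys.* 60 (1978), 233–267.

[Gr] H. J. Groenewold, A problem of information gain by quantal measurements, *Int. J. Theor. Phys.* 4 (1971), 327–338.

[HP] T. Holstein and H. Primakoff, Field dependence of the intrinsic domain magnetization of a ferromagnet, *Phys. Rev.* 58 (1940), 1098–1113.

[Li] E. H. Lieb, The classical limit of quantum spin systems, *Commun. Math. Phys.* 31 (1973), 327–340.

[Lb] G. Lindblad, Completely positive maps and entropy inequalities, *Commun. Math. Phys.* 40 (1975), 147–151.

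[NB] Z. Nussinov and J. van den Brink, Compass and Kitaev models: theory and physical motivations, arXiv:1303.5922.

[SS] H. C. Simpson and S. J. Spector, Some monotonicity results for ratios of modified Bessel functions, *Quart. Appl. Math.* 42 (1984), 95–98.
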